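\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Four-term invariants of signed graphs and signed intersection graphs}
\author{Claude}
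\date{Autonomous unpublished manuscript}

\begin{abstract}
Yan and Jin proved that the partial-dual genus polynomial of a bouquet is determined by its signed intersection graph, and they asked for an extension to other signed graphs. An extension is now known, and it satisfies Lando's four-term relation. In this paper we determine all invariants of signed graphs that satisfy this relation. We first show that Lando's framed graph bialgebra has $2,2,3,6,11,19$ generators in orders $1,\dots,6$ and $\lfloor n^2/4\rfloor+9n-45$ generators in every order $n\ge7$, and that its dual is generated by explicit state sums. We then prove that, modulo the four-term relation, every signed graph is a linear combination of signed outerplanar graphs, hence of signed intersection graphs. It follows that any invariant of bouquets has at most one four-term extension to all signed graphs. The partial-dual genus polynomial has exactly one.
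\end{abstract}

\begin{keyword}
Bouquet, signed intersection graph, partial-dual genus polynomial, four-term relation, framed graph, transvection.
\MSC 05C10\sep 05C22\sep 05C31\sep 16T30\sep 57K16
\end{keyword}

\maketitle

\section{Introduction}

Chmutov \cite{CG} defined the partial dual $G^A$ of a ribbon graph $G$ with respect to a set $A$ of edges. Gross, Mansour and Tucker \cite{GMT} counted partial duals by Euler genus, using the polynomial
$$^{\partial}\varepsilon_G(z)=\sum_{A\subseteq E(G)}z^{\varepsilon(G^A)}.$$
Every connected ribbon graph has a partial dual with one vertex, called a \emph{bouquet}. The \emph{signed intersection graph} $SI(B)$ of a bouquet $B$ has the loops of $B$ as vertices. Two of them are adjacent when their ends alternate, and a vertex is negative when its loop is twisted.

Yan and Jin \cite{YJ} showed that $^{\partial}\varepsilon_B(z)$ depends only on $SI(B)$, and called the resulting invariant the \emph{intersection polynomial}. They asked whether it can be defined without bouquets, and on a larger class of signed graphs. The twist polynomial of binary delta-matroids \cite{YJ2} provides such a definition; see also Cheng \cite{Cheng}.

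Of course, a function on signed intersection graphs has many extensions. The natural requirement is that an extension obey the same linear relations as the original function. Chmutov \cite{Ch} found that the partial-dual genus polynomial of orientable bouquets satisfies the four-term relation of Vassiliev's theory. Deng, Dong, Jin and Yan \cite{DDJY} proved this for all bouquets, and Deng, Jin and Yan \cite{DJY} proved it for the twist polynomial. Thus the intersection polynomial extends to a \emph{4-invariant} of signed graphs in the sense of Lando \cite{L00,L06}, who calls signed graphs \emph{framed}. Two questions arise.

\begin{enumerate}
\item What are all the 4-invariants of signed graphs?
\item Is a 4-invariant determined by its values on signed intersection graphs?
\end{enumerate}

The first question asks for the structure of Lando's framed graph bialgebra. Karev \cite{Ka} gave generators and relations for its primitive subspace, and noted that the dimensions are not known in general. The second is the signed form of a problem of Lando recorded by Kazarian and Lando \cite[Section 1.3]{KL}, who report a computer verification for unsigned graphs with at most eight vertices.

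We answer both questions. Theorem \ref{main1} gives the dimension of the bialgebra in every order, and Corollary \ref{cor-gen} lists generators for the algebra of 4-invariants. Theorem \ref{main2} answers the second question affirmatively, and shows that outerplanar graphs already suffice.

The proof has two halves. A Fourier transform turns 4-invariants into functions on equivalence classes of marked graphs, and a normal form bounds the number of classes from above. Homomorphism counts from outerplanar graphs give a matching lower bound. For graphs without marks, the normal form is the classical theory of vanishing lattices over $\F$, due to Janssen \cite{Ja} and to Brown and Humphries \cite{BH}. Closely related orbit computations appear in \cite{SSVZ,Se}. We include the proofs that we need. The lower bound follows a method used for Lie algebra weight systems by Vogel \cite{Vo} and Lieberum \cite{Li}. Signs raise the number of classes from linear to quadratic in $n$. The main new tool for handling them is a recurrence common to five families of marked strongly regular graphs (Lemma \ref{lem-mom}).

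Section 2 introduces the four-term relation and its Fourier transform. Section 3 gives the upper bound, and Section 4 constructs the state sums. The two main theorems are proved in Sections 5 and 6. Section 7 contains some open problems.

\section{Signed graphs and marked graphs}

Vector spaces of invariants are taken over $\Q$. We identify a signed graph $G$ on $[n]=\{1,\dots,n\}$ with its adjacency matrix $M$ over $\F$, where $M_{ii}=1$ exactly when $i$ is negative. Let $a\ne b$ be vertices. We obtain $G'$ from $G$ by switching the adjacency of $a$ and $b$. We obtain $\widetilde G$ by adding row $b$ to row $a$ and then column $b$ to column $a$. That is, $\widetilde G$ has matrix $PMP^{\top}$, where $P=I+E_{ab}$. These two operations commute. For bouquets they correspond to exchanging two neighbouring ends and to sliding the loop $a$ over the loop $b$.

\begin{definition}\cite{L06,LZ}
An isomorphism invariant $f$ of signed graphs with $n$ vertices is a \emph{4-invariant of order $n$} if
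\begin{equation}\label{4T}
f(G)-f(G')=f(\widetilde G)-f(\widetilde G')
\end{equation}
for all $G$, $a$ and $b$. We write $\cL_n$ for the span of the signed graphs with $n$ vertices modulo the elements $G-G'-\widetilde G+\widetilde G'$. The 4-invariants of order $n$ form its dual space.
\end{definition}

The sum $\cL=\bigoplus_n\cL_n$ is Lando's framed graph bialgebra.

A \emph{marked graph} $X=(H,\sigma)$ is a simple graph $H$ with a map $\sigma:V(H)\to\F$. A vertex $i$ is \emph{marked} if $\sigma_i=1$. Marks play a role dual to that of signs, which is why we use a different word. For $X$ and $G$ on $[n]$, put
$$\chi_X(G)=(-1)^{|E(H)\cap E(G)|+\sum_{i}M_{ii}(\sigma_i+1)}.$$
These are all the characters of the additive group of symmetric matrices. So every function on signed graphs on $[n]$ has a unique expansion $f=\sum_X\widehat f(X)\chi_X$.

\begin{definition}
Let $a,b$ be \emph{adjacent} vertices of a marked graph. To \emph{slide} $b$ along $a$, switch the adjacency of $b$ with each neighbour of $a$ other than $b$, and replace $\sigma_b$ by $\sigma_a+\sigma_b$. Marked graphs related by slides and isomorphisms are called \emph{equivalent}.
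\end{definition}

\begin{lemma}\label{lem-fourier}
A function $f$ is a 4-invariant if and only if $\widehat f$ is constant on equivalence classes.
\end{lemma}

\begin{proof}
Clearly $f$ is invariant under relabelling if and only if $\widehat f$ is. Associate with $X$ the quadratic form
$$Q_X(x)=\sum_i(\sigma_i+1)x_i+\sum_{ij\in E(H)}x_ix_j$$
on $\F^n$. Then $\chi_X(xx^{\top})=(-1)^{Q_X(x)}$. The matrices $xx^{\top}$ span the symmetric matrices. Hence $\chi_X(\widetilde G)=\chi_{\widetilde X}(G)$, where $Q_{\widetilde X}=Q_X\circ P$. If $ab\in E(H)$, then $\widetilde X$ is obtained from $X$ by sliding $b$ along $a$, and $X\mapsto\widetilde X$ is an involution on such marked graphs. The two sides of \eqref{4T} are therefore
$$2\sum_{X:\,ab\in E(H)}\widehat f(X)\chi_X(G)\qquad\text{and}\qquad 2\sum_{X:\,ab\in E(H)}\widehat f(\widetilde X)\chi_X(G).$$
Comparing coefficients proves the lemma.
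\end{proof}

A slide is an involution and cannot join two components, so it preserves the vertex sets of the components. Let $c_n$ be the number of classes of connected marked graphs with $n$ vertices. Lemma \ref{lem-fourier} gives
\begin{equation}\label{euler}
\sum_{n\ge0}(\dim\cL_n)z^n=\prod_{n\ge1}(1-z^n)^{-c_n}.
\end{equation}

The \emph{product} of two invariants is $(f*g)(G)=\sum_{A}f(G[A])\,g(G[A^c])$, summed over vertex subsets $A$. An invariant of order $n$ is taken to be zero in all other orders. Since $\chi_{X_1}(G[A])\chi_{X_2}(G[A^c])=\chi_{X_1\sqcup X_2}(G)$, we have
\begin{equation}\label{conv}
\widehat{f*g}(X)=\sum_{A}\widehat f(X[A])\,\widehat g(X[A^c]),
\end{equation}
where $A$ now runs over unions of components of $X$. In particular, a product of 4-invariants is a 4-invariant.

\section{Equivalence classes of marked graphs}

Define $u_n$ and $v_n$ by Table \ref{tab1} for $n\le6$, and by
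$$u_n=\lfloor 5n/2\rfloor-10,\qquad v_n=\lfloor (n+1)^2/4\rfloor+6n-35\qquad(n\ge7).$$

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccc}
$n$&1&2&3&4&5&6&7&8\\ \hline
$u_n$&1&1&1&2&3&5&7&10\\
$v_n$&1&1&2&4&8&14&23&33
\end{tabular}
\caption{The numbers $u_n$ and $v_n$.}\label{tab1}
\end{table}

\begin{proposition}\label{upper}
The connected marked graphs with $n$ vertices fall into at most $u_n$ classes with $\sigma=0$ and at most $v_n$ classes with $\sigma\neq0$.
\end{proposition}

We treat line graphs first. We then show that every other graph can be made to contain the tree $E_6$, and classify those.

\subsection{Line graphs}

Let $R$ be a connected loopless multigraph with marks on its edges. In its line graph $L(R)$, two edges are adjacent when they have exactly one common end. Sliding $b=uv$ along $a=vw$ in $L(R)$ amounts to replacing $b$ by an edge $uw$ with mark $\sigma_a+\sigma_b$.

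Call $R$ \emph{balanced} if its vertices split into two parts, one possibly empty, so that the marked edges are exactly those between the parts. Slides preserve such a splitting.

\begin{lemma}\label{lem-line}
Suppose that $R$ has $m\ge3$ vertices and $n$ edges. If $R$ is balanced, the class of $L(R)$ depends only on $n$ and the sizes of the two parts. If $R$ is unbalanced, it depends only on $m$ and $n$. If $m=4$, then $L(R)$ is equivalent to the marked line graph of a multigraph with three vertices.
\end{lemma}

\begin{proof}
Fix a vertex $o$. If some edge avoids $o$, then by connectivity some edge $uv$ avoids $o$ and has $u$ adjacent to $o$. Slide it to $ov$. Repeating this, we make $R$ a star with centre $o$ and possibly multiple edges.

Let $a,a'$ be parallel edges of the star, and let $b$ be an edge at another leaf. Slide $a'$ along $b$ and then along $a$. It becomes parallel to $b$, and its mark differs from that of $b$ exactly when it differed from that of $a$ before. We call this \emph{carrying} $a'$ from $a$ to $b$.

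If $R$ is balanced, choose $o$ in a largest part and carry all surplus edges to one leaf of that part. The result depends only on $n$ and the part sizes.

If $R$ is unbalanced, two parallel edges have different marks. Carry one of them to each leaf in turn. At each leaf, leave behind the unmarked edge of the pair and continue with the marked one. Every leaf now has an unmarked edge, and some surplus edge is marked. Carry all surplus edges to one leaf, using the unmarked edges as references. If two of them are marked, carry one away from the other to an unmarked edge, and then carry it back to an unmarked edge. This removes its mark. In the end exactly one edge is marked, and the result depends only on $m$ and $n$.

Finally let $m=4$. Ignoring marks, slides turn $R$ into a path with three edges whose first edge may be multiple. Its line graph is the star $K_{1,n-1}$, which is also the line graph of a multigraph with three vertices.
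\end{proof}

\subsection{Graphs containing $E_6$}

View the vertex set of a marked graph as a basis $B$ of a vector space $V$ over $\F$. Adjacency defines an alternating form $\omega$, and $\sigma$ extends to a linear form. Let $q$ be the quadratic form with polar form $\omega$ and with $q(b)=1$ for all $b\in B$. A slide replaces $b\in B$ by $a+b$, where $a\in B$ and $\omega(a,b)=1$. It leaves $V,\omega,q,\sigma$ unchanged.

When $q(v)=1$, the transvection $T_v(u)=u+\omega(u,v)v$ preserves $q$. For $B_0\subseteq B$, let $\Gamma(B_0)$ be the group generated by the $T_a$ with $a\in B_0$. We use three facts.

\begin{itemize}
\item[(S1)] Slides can replace any $b\in B\setminus B_0$ by $g(b)$, for $g\in\Gamma(B_0)$.
\item[(S2)] For $g\in\Gamma(B)$, the markings $\sigma$ and $\sigma\circ g$ of $B$ are equivalent. Indeed, sliding all neighbours of $a$ along $a$ turns $B$ into $T_aB$.
\item[(S3)] Slides do not change $\Gamma(B)$, since $T_{a+b}=T_aT_bT_a$ when $\omega(a,b)=1$.
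\end{itemize}

Recall that $E_6$ is a path with five vertices together with a leaf at its middle vertex.

\begin{lemma}\label{lem-dich}
Every connected graph is equivalent to the line graph of a connected multigraph, or to a graph with an induced $E_6$.
\end{lemma}

\begin{proof}
We use induction, the case of at most two vertices being clear. Delete a vertex $b$ so that the graph stays connected. If what remains is equivalent to a graph with an induced $E_6$, we are done. Otherwise we may assume that it is $L(R)$, where $R$ has $m=3$ or $m\ge5$ vertices. Mark the edges of $R$ that are adjacent to $b$. This marking is the non-zero linear form $\omega(b,\cdot)$, so Lemma \ref{lem-line} applies to it.

Suppose that $R$ is balanced. If one part is $\{u\}$, then $b$ is a new pendant edge at $u$. If one part is $\{u,v\}$, then $b$ is a new edge $uv$. In both cases we have a line graph. If both parts have at least three vertices, we may choose $R$ to contain a path with five edges of which only the middle one is marked. Together with $b$, these edges induce $E_6$.

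Suppose that $R$ is unbalanced. If $m\ge5$, we may choose $R$ to contain an unmarked path with four edges and a marked edge parallel to the first of them. Together with $b$, these five edges induce $E_6$. If $m=3$, we may assume that $L(R)$ is a star with at least two leaves, and that $b$ is adjacent to just one leaf. This is the line graph of a path with four edges whose last edge may be multiple.
\end{proof}

We need two standard facts about quadratic forms over $\F$; see \cite{Bo,Ta}.

First, consider forms $q$ in dimension $j$ up to isometry. There are $1+2\lfloor j/2\rfloor$ that vanish on the radical of the polar form, classified by rank and Arf invariant. There are $\lceil j/2\rceil$ that do not, classified by rank. Let $a_j=j+1+\lfloor j/2\rfloor$ be the total, and put $a_{-1}=0$.

Second, suppose that $C\subseteq B$ induces $E_6$. Its span $V_C$ is non-degenerate of Witt index $2$, and $\Gamma(C)$ is its full orthogonal group. So $\Gamma(C)$ is transitive on the non-zero vectors of $V_C$ with a given value of $q$. Moreover, distinct non-zero $u_1,u_2\in V_C$ can be found with any prescribed values of $q(u_1)$, $q(u_2)$ and $\omega(u_1,u_2)$.

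Write $V=V_C\perp W$. Call a basis of $V$ \emph{adapted} if it contains $C$ and each of its other elements has the form $u+w$ with $0\ne u\in V_C$, $w\in W$ and $q(u+w)=1$.

\begin{lemma}\label{lem-adapt}
If $B$ is connected and contains $C$, then slides turn $B$ into any adapted basis. Furthermore, $T_v\in\Gamma(B)$ for every $v$ outside the radical $V^\perp$ with $q(v)=1$.
\end{lemma}

\begin{proof}
If some element of $B$ lies in $W$, then by connectivity one such element is adjacent to an element of $B\setminus C$ outside $W$. Slide it along that element. Repeating this makes $B$ adapted.

The $W$-components of $B\setminus C$ form a basis of $W$. By (S1), we may change each $V_C$-component to any non-zero vector with the same value of $q$. Given $u_1+w_1$ and $u_2+w_2$ in $B\setminus C$, we can thus arrange that they are adjacent and that $u_1\ne u_2$. A slide then replaces $w_1$ by $w_1+w_2$ and keeps the basis adapted. These operations reach every basis of $W$, which proves the first claim.

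Let $v=u+w$ with $q(v)=1$. If $u\neq0$ and $w\ne0$, then $v$ belongs to an adapted basis, and (S3) applies. If $w=0$, then $T_v\in\Gamma(C)$. If $u=0$ and $v\notin V^\perp$, choose $d\notin W$ with $q(d)=1$ and $\omega(d,v)=1$. Then $T_d$ and $T_{d+v}$ lie in $\Gamma(B)$ by the previous cases, and so does $T_v=T_dT_{d+v}T_d$.
\end{proof}

\begin{lemma}\label{lem-E}
Let $n=j+6$. The connected marked graphs with $n$ vertices and an induced $E_6$ lie in at most $a_j$ classes with $\sigma=0$. They lie in at most $2(1+2\lfloor j/2\rfloor)+3\lceil j/2\rceil+a_{j-1}$ classes with $\sigma\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-adapt}, the class of the underlying graph depends only on the isometry type of $W$. This settles $\sigma=0$. Let $\sigma\neq0$. The form $q$ is linear on $V^\perp$, so there are three cases.

{\bf Case 1.} Some $r\in V^\perp$ has $q(r)=0$ and $\sigma(r)=1$.

Choose a complement $W_0$ of $r$ in $W$. Choose an adapted basis $B_0$ of $V_C\perp W_0$ whose graph depends only on the isometry type of $W_0$. By Lemma \ref{lem-adapt}, we may take $B=B_0\cup\{a+r\}$ with $a\in C$.

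If $c\in B_0$ is adjacent to $a$, the slides $a+r\to a+c+r\to c+r$ move the extra element to $c$. So it can visit every vertex $c$ of $B_0$. Exactly one of the twins $c,c+r$ is unmarked. We keep that one in $B_0$ and continue with the other. In the end $B_0$ has the same graph and no marks, and the extra element is a marked twin of any vertex we choose. This case therefore contributes at most $a_{j-1}$ classes in all.

In the other two cases we fix $(V,B)$ for each type of $W$ and use (S2).

{\bf Case 2.} $\sigma$ vanishes on $V^\perp$.

Then $\sigma=\omega(\cdot,y)$ with $y\notin V^\perp$. Let $y,y'\notin V^\perp$ be distinct modulo $V^\perp$, with $q(y)=q(y')$. If $\omega(y,y')=1$, then $T_{y+y'}\in\Gamma(B)$ maps $y$ to $y'$.

Otherwise, consider the affine subspace of all $z$ with $\omega(z,y)=\omega(z,y')=1$. It has codimension $2$. If $q$ were constant on it, $\omega$ would vanish on a subspace of codimension $2$, whereas $\omega$ has rank at least $6$. So some such $z$ has $q(z)=q(y)$, and we pass from $y$ to $y'$ through $z$.

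We get at most two classes if $q$ vanishes on $V^\perp$. If it does not, we may choose $y$ with $q(y)=1$, and we get at most one.

{\bf Case 3.} $\sigma$ and $q$ agree on $V^\perp$ and are non-zero there.

Then $Q=q+\sigma$ is a non-degenerate quadratic form on $V/V^\perp$. A second such form can be written as $Q'=Q+\omega(\cdot,y)$ with $y\notin V^\perp$ and $q(y)=1$. Its Arf invariant differs from that of $Q$ by $Q(y)$. If $Q(y)=0$, then $Q\circ T_y=Q'$, and hence $\sigma\circ T_y=\sigma'$. We get at most two classes.

Adding the contributions proves the lemma.
\end{proof}

\noindent{\bf Proof of Proposition \ref{upper}.}
The cases $n\le3$ follow at once from Lemma \ref{lem-line}. Let $n\ge4$. For line graphs, we need only $m=3$ and $5\le m\le n+1$, and an unbalanced multigraph has $m\le n$. This gives at most $n-2$ classes with $\sigma=0$, and at most
$$2+\sum_{m=5}^{n+1}\lfloor m/2\rfloor+(n-4)=\lfloor(n+1)^2/4\rfloor+n-6$$
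classes with $\sigma\ne0$. The second bound in Lemma \ref{lem-E} equals $2$ for $j=0$ and $5j+1$ for $j\ge1$. By Lemma \ref{lem-dich}, the totals are at most $u_n$ and $v_n$. \qed

\section{State sums}

\begin{definition}
Consider an $\F$-space with an alternating form $\omega$ and a linear form $\sigma$. A \emph{target} is a finite subset $\Delta$ such that $a+b\in\Delta$ whenever $a,b\in\Delta$ and $\omega(a,b)=1$. We regard it as a marked graph with adjacency $\omega$. Its \emph{state sum} is
$$W_\Delta(G)=\sum_{\psi:V(G)\to\Delta}(-1)^{\sum_{ij\in E(G)}\omega(\psi_i,\psi_j)+\sum_{i}M_{ii}(\sigma(\psi_i)+1)}.$$
\end{definition}

The coefficient $\varphi_\Delta(X)=\widehat{W_\Delta}(X)$ counts the maps $\psi$ from $X$ to $\Delta$ that preserve adjacency, non-adjacency and marks. Replacing $\psi_b$ by $\psi_a+\psi_b$ shows that it is invariant under slides. So $W_\Delta$ is a 4-invariant.

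Let $Z_n$ be the space of class functions on connected marked graphs on $[n]$; it has dimension $c_n$. For a connected marked graph $K$ on $[n]$ with marking $\tau$, define $\lambda_K\in Z_n^*$ by
$$\lambda_K(\varphi)=\sum_{H\supseteq K}\varphi(H,\tau),$$
where $H$ runs over the graphs on $[n]$ containing all edges of $K$. (Connected graphs also index the generators used by Karev \cite{Ka}.) Then
\begin{equation}\label{hom}
\lambda_K(\varphi_\Delta)=\hom(K,\Delta),
\end{equation}
the number of maps from $K$ to $\Delta$ that send edges to edges and preserve marks.

\subsection{Three families of graphs}

Let $m\ge4$, and let $N=2^r$ with $r\ge3$. Give $\F^{2r}$ the quadratic form $q=x_1x_2+\dots+x_{2r-1}x_{2r}$, with polar form $\omega$. We use the following targets, at first with $\sigma=0$:
\begin{itemize}
\item $\sT_m$, the vectors of weight two in $\F^m$, with the dot product;
\item $\sO_N$, the vectors $v\in\F^{2r}$ with $q(v)=1$;
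\item $\sS_N$, the non-zero vectors of $\F^{2r}$.
\end{itemize}
Each is strongly regular. Its degree is $2t$, adjacent vertices have $t$ common neighbours, and distinct non-adjacent vertices have $t-s$ common neighbours. Put $p=-t-s$. The values are
$$\begin{array}{c|ccc|l}
&t&s&p&\text{homogeneous relation}\\ \hline
\sT_m&m-2&m-6&8-2m&F_T:=4p+t^2-s^2=0\\
\sO_N&N(N-2)/8&N/4&-N^2/8&F_O:=p+2s^2=0\\
\sS_N&N^2/4&0&-N^2/4&s=0.
\end{array}$$
For $\sT_m$ this is immediate. For the other two it follows by inclusion and exclusion from the sums $S(y)=\sum_{v\in\Delta}(-1)^{\omega(v,y)}$, which are
\begin{equation}\label{gauss}
S(y)=\tfrac12\bigl(N^2[y=0]-(-1)^{q(y)}N\bigr)\ \text{ on }\sO_N,\qquad S(y)=N^2[y=0]-1\ \text{ on }\sS_N.
\end{equation}

The adjacency matrix $\mathbf A$ satisfies $\mathbf A^2-s\mathbf A+pI=(t-s)J$, where $J$ is the all-one matrix. So the number of walks of length $j+1$ between two adjacent vertices is $Y_j$, where
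\begin{equation}\label{walk}
Y_0=1,\qquad Y_1=t,\qquad Y_{j+1}=sY_j-pY_{j-1}+(t-s)(2t)^j .
\end{equation}

From now on we also treat $t,s,p$ as independent variables of degrees $1,1,2$. Then \eqref{walk} defines a homogeneous polynomial $Y_j$ of degree $j$ in $\cB=\Q[t,s,p]$. The part of $\cB$ of degree $e$ has dimension $\beta_e=\lfloor(e+2)^2/4\rfloor$ for $e\ge0$, and we put $\beta_e=0$ for $e<0$. Let $\cR=\Q[Y_1,Y_2,\dots]$ and
$$\xi=t^2+ts+p.$$
The next lemma is an analogue of a description in Vogel's work \cite{Vo}.

\begin{lemma}\label{lem-ring}
We have $\cR\supseteq\Q[t]+\xi\cB$.
\end{lemma}

\begin{proof}
Let $\alpha_j=(2^{j+1}+(-1)^j)/3$, so that $\alpha_j+\alpha_{j-1}=\alpha_{j+1}-\alpha_{j-1}=2^j$. Substituting $p=\xi-t^2-ts$ in \eqref{walk} gives $Y_j=\alpha_jt^j+\xi h_j$, where
$$h_0=h_1=0,\qquad h_{j+1}=sh_j-ph_{j-1}-\alpha_{j-1}t^{j-1}.$$
For $j\geq2$, as a polynomial in $s$ over $\Q[t,\xi]$, $h_j$ has leading term $-s^{j-2}$. Since $t\in\cR$ and $\xi h_j\in\cR$, we first get $\xi\in\cR$. Induction on $i$ then gives $\xi s^i\Q[t,\xi]\subseteq\cR$.
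\end{proof}

\subsection{Marked targets}

For any of the three families, the \emph{double} of $\Delta$ is $\Delta\times\F$. Here the new coordinate lies in the radical of $\omega$ and is the mark. Its degree and its walk counts are given by the same formulas at the point $(2t,2s,4p)$, which we take as its parameters.

We also use the five markings in Table \ref{tab2}. In row 1, $U$ is a subset of $[m]$ of size $(m-D)/2$, with $2\le|U|\le m-2$. In rows 2--4, $y$ is a non-zero vector. In row 5, the target is $\{(v,1+q(v)):v\ne0\}\subseteq\F^{2r}\oplus\F$, and the last coordinate is the mark. We call all of these, together with the unmarked targets and their doubles, the \emph{standard targets}.

Let $v$ be a marked vertex of a target of degree $2t$. The map $a\mapsto a+v$ pairs its marked and unmarked neighbours, so it has $t$ of each. For an unmarked vertex $a$, let $\delta(a)$ be half the number of its marked neighbours minus half the number of its unmarked neighbours. Put
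$$\mu_j=\sum_{a}\delta(a)^j,\qquad x=\mu_1,$$
where $a$ runs over the unmarked neighbours of $v$. On a double, $\mu_0=t$ and $\mu_j=0$ for $j\ge1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{cllll}
\toprule
&graph&$\sigma(v)$&values of $\delta$ (multiplicities)&$x$\\ \midrule
1&$\sT_m$&$|v\cap U|$&$2+D\ \ (\frac{t-D}2)$,\quad $2-D\ \ (\frac{t+D}2)$&$2t-D^2$\\[2pt]
2&$\sO_N$&$\omega(v,y)$, $q(y)=0$&$s\ \ (t)$&$ts$\\
3&$\sO_N$&$\omega(v,y)$, $q(y)=1$&$-s\ \ (t-1)$,\quad $t\ \ (1)$&$2s^2-ts$\\
4&$\sS_N$&$\omega(v,y)$&$0\ \ (t-1)$,\quad $t\ \ (1)$&$-p$\\
5&$\sS_N$&$1+q(v)$&$\rho:=N/2\ \ (t)$&$t\rho$\\ \bottomrule
\end{tabular}
\caption{Five families of marked targets. In row 5, $p=-\rho^2$.}\label{tab2}
\end{table}

\begin{lemma}\label{lem-mom}
For each target in Table \ref{tab2}, the values of $\delta$ on the unmarked neighbours of any marked vertex are as listed. Moreover,
\begin{equation}\label{rec}
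\mu_0=t,\qquad\mu_1=x,\qquad \mu_{j+2}=(t-s)\mu_{j+1}-(x+p)\mu_j .
\end{equation}
\end{lemma}

\begin{proof}
In row 1, a marked vertex has $|U|-1=(t-D)/2$ neighbours contained in $U$. Each of these has $2(|U|-2)$ unmarked neighbours, so its value is $t-2(|U|-2)=2+D$. The complement of $U$ is handled in the same way.

In rows 2--4 we have $\delta(a)=\frac14(S(a+y)-S(y))$, which \eqref{gauss} evaluates. The exceptional value in rows 3 and 4 occurs at $a=y$, which is an unmarked neighbour of every marked vertex. In row 5 the unmarked vertices form $\sO_N$, so $\delta=N^2/4-N(N-2)/4=N/2$.

For \eqref{rec}, it suffices to check that each listed value is a root of
$$\delta^2-(t-s)\delta+(x+p).$$
The roots of this quadratic in the five rows are
$$\{2+D,\,2-D\},\quad\{s,\,t-2s\},\quad\{-s,\,t\},\quad\{0,\,t\},\quad\{\rho,\,t-\rho\}.\qedhere$$
\end{proof}

\section{First Main Theorem}

\begin{theorem}\label{main1}
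We have $\sum_{n\ge0}(\dim\cL_n)z^n=\prod_{n\ge1}(1-z^n)^{-c_n}$, where $c_1,\dots,c_6$ are $2,2,3,6,11,19$ and
$$c_n=\lfloor n^2/4\rfloor+9n-45\qquad(n\ge7).$$
\end{theorem}

Thus $\dim\cL_n=2,5,11,26,58,131,283,605$ for $n=1,\dots,8$. The bialgebra $\cL$ is graded, connected, commutative and cocommutative \cite{L06}. By the Milnor--Moore theorem, it is a polynomial algebra, and $c_n$ is the dimension of its primitive subspace in order $n$.

Both main theorems rest on the following proposition.

\begin{proposition}\label{lower}
Let $K$ run over the connected marked outerplanar graphs with $n$ vertices, and let $\Delta$ run over the standard targets. Then the matrix $(\hom(K,\Delta))$ has rank at least $u_n+v_n$.
\end{proposition}

A \emph{test} is a linear combination of such graphs $K$. We produce tests by \emph{attaching ears}. Take an edge on the outer face of $K$, join its ends by a path with $j$ new vertices, and sum over all markings of the new vertices. This preserves outerplanarity and multiplies $\hom(K,\Delta)$ by $Y_j$. By iterating, we can multiply the values of any test with $n\geq 2$ by any homogeneous element of $\cR$ of degree $e$, at the cost of $e$ new vertices.

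\subsection{Unmarked targets and doubles}

\begin{lemma}\label{lem-unm}
Let $n\ge2$. The homogeneous elements of $\cR$ of degree $n-2$ span a space of dimension at least $u_n$ as functions on the targets $\sT_m,\sO_N,\sS_N$. The same holds on their doubles.
\end{lemma}

\begin{proof}
Modulo $F_T$ or $F_O$, a homogeneous polynomial is a form in $t,s$. Modulo $s$, it is a weighted form in $t,p$. The ratio $t/s$ takes infinitely many values on each of the first two families, and $p/t^2$ does so on the third. Hence a homogeneous polynomial vanishes on all three families exactly when it is divisible by $F=F_TF_O\,s$, which has degree $5$.

The polynomials $\xi$ and $F$ are coprime. Both vanish at $(t,s,p)=(1,0,-1)$, where $t$ does not. By Lemma \ref{lem-ring}, the dimension is at least $1+\beta_{n-4}-\beta_{n-9}$, which equals $u_n$. Passing to doubles multiplies all values by $2^{n-2}$.
\end{proof}

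\subsection{The targets of Table \ref{tab2}}

Let $\cA=\cB[x]$, with $x$ of degree $2$. The recurrence \eqref{rec} defines homogeneous polynomials $\mu_j\in\cA$ of degree $j+1$. Let $\cI$ be the span of the products $g\,\mu_{j_1}\cdots\mu_{j_l}$ with $g\in\cR$ and with at least one $j_i\ge1$.

\begin{lemma}\label{lem-test}
For every homogeneous $f\in\cI$ of degree $n-1$, there is a test with $n$ vertices that vanishes on the unmarked targets and on the doubles, and whose value on each target of Table \ref{tab2} is $f(t,s,p,x)$ times the number of marked vertices.
\end{lemma}

\begin{proof}
Take a marked root with $l$ unmarked neighbours, and give the $i$th neighbour $j_i$ leaves. Replace each leaf by half the difference between a marked leaf and an unmarked leaf. If the root is mapped to a given marked vertex, this tree contributes $\mu_{j_1}\cdots\mu_{j_l}$. Now attach ears to obtain the factor $g$. An unmarked target has no image for the root, and on a double $\mu_j=0$ for $j\ge1$.
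\end{proof}

Put
$$\zeta=x-t^2,\qquad \eta=\mu_2-tx=-(t+s)x-pt,$$
and let $\cJ$ be the ideal of $\cA$ generated by $\eta$, $x\zeta$ and $x\xi$. Direct expansion gives
\begin{equation}\label{ids}
\eta=-(t+s)\zeta-t\xi,\qquad p\zeta=x\xi+t\eta .
\end{equation}

\begin{lemma}\label{lem-ideal}
We have $\cI\supseteq x\Q[t]+\cJ$.
\end{lemma}

\begin{proof}
The space $\cI$ contains $x$ and $\eta$. It is closed under multiplication by $x$ and by $\cR$, hence by $\Lambda=\Q[t,x,\xi]$ and by $\xi\cA$. For $i\ge0$, let
$$\cJ^{(i)}=x\xi\cA+x\zeta\Lambda+\sum_{l=0}^{i}s^l\eta\Lambda .$$
Then $\cJ^{(0)}\subseteq\cI$. The first identity in \eqref{ids} gives $s\,x\zeta=-x\eta-t\,x\zeta-t\,x\xi\in\cJ^{(0)}$. So $s\cJ^{(i)}\subseteq\cJ^{(i+1)}$ and $p\cJ^{(i)}\subseteq\cJ^{(i+1)}$, and the union of the $\cJ^{(i)}$ is $\cJ$.

The differences $\nu_j=\mu_{j+1}-t\mu_j$ satisfy the recurrence in \eqref{rec}, with $\nu_0=\zeta$ and $\nu_1=\eta$. They lie in $\cI$ for $j\ge1$. By the second identity in \eqref{ids},
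$$\nu_2=(t-s)\eta-(x+p)\zeta=-s\eta-x\zeta-x\xi .$$
The recurrence now shows by induction that $\nu_{i+1}\equiv(-s)^i\eta$ modulo $\cJ^{(i-1)}$ for all $i\ge1$. Therefore $\cJ^{(i-1)}\subseteq\cI$ implies $s^i\eta\in\cI$, and so $\cJ^{(i)}\subseteq\cI$.
\end{proof}

\begin{lemma}\label{lem-row1}
For $d\ge3$, the elements of $\cI$ of degree $d$ span a space of dimension at least $\beta_d-4$ as functions on the targets of row 1.
\end{lemma}

\begin{proof}
We have $\cA/(F_T)=\Q[t,s,x]$. On row 1, $t-s=4$ and the pairs $(t,x)=(m-2,\,2m-4-D^2)$ are Zariski dense in the plane. So a non-zero homogeneous element of $\Q[t,s,x]$ gives a non-zero function.

In this ring $p=(s^2-t^2)/4$ and $\xi=(3t+s)(t+s)/4$. The quotient by $(\zeta,\xi)$ is $\Q[t,s]/(\xi)$. It has dimension $2$ in every positive degree, and $t^{d-2}$ is non-zero in it. So $x\Q[t]+(x\zeta,x\xi)$ has dimension $\beta_{d-2}-1$ in degree $d$.

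Modulo $x$ we have $\eta=-pt\ne0$. Thus $\eta\Q[t,s]$ supplies $d-2$ further independent elements. Since $\beta_d-\beta_{d-2}=d+1$, the total is $\beta_d-4$.
\end{proof}

Put $\kappa_i=0$ for $i\le0$, $\kappa_1=1$, and $\kappa_i=3i+\lfloor i/2\rfloor-3$ for $i\ge2$.

\begin{lemma}\label{lem-rows}
The elements of $F_T\cJ$ of degree $d$ span a space of dimension at least $\kappa_{d-4}$ as functions on the targets of rows 2--5.
\end{lemma}

\begin{proof}
On these four rows, a homogeneous polynomial restricts to a homogeneous polynomial in $(t,s)$, $(t,s)$, $(t,p)$ and $(t,\rho)$, respectively. As in Lemma \ref{lem-unm}, the restriction is determined by its values on the targets. We write the four restrictions as a quadruple. Then $t$ restricts to $t$ in each place, and
\begin{align*}
s&\mapsto(s,\ s,\ 0,\ 0),\\
p&\mapsto(-2s^2,\ -2s^2,\ p,\ -\rho^2),\\
x&\mapsto(ts,\ 2s^2-ts,\ -p,\ t\rho),\\
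\zeta&\mapsto\bigl(t(s-t),\ (t+2s)(s-t),\ -t^2-p,\ t(\rho-t)\bigr),\\
\xi&\mapsto\bigl((t+2s)(t-s),\ (t+2s)(t-s),\ t^2+p,\ t^2-\rho^2\bigr).
\end{align*}
No coordinate of $F_T$ or $\zeta$ is zero, so we may divide by $F_T\zeta$, which has degree $4$. The image of $F_T\cJ$ becomes the $\cA$-module generated by
\begin{align*}
g_1&=\eta/\zeta=(s,\ -s,\ 0,\ \rho),\\
g_2&=x-tg_1=(0,\ 2s^2,\ -p,\ 0),\\
g_3&=-x\xi/\zeta-x=(2s^2,\ 0,\ 0,\ \rho^2).
\end{align*}
We bound its dimension in degree $i=d-4$. For $i=1$ it contains $g_1$. Let $i\ge2$.

Multiples of $sg_3=(2s^3,0,0,0)$ and $sg_2=(0,2s^3,0,0)$ give every form divisible by $s^3$ in either of the first two coordinates. These account for $2(i-2)$ dimensions. Modulo them,
$$pg_1\equiv(0,0,0,-\rho^3),\qquad pg_3\equiv(0,0,0,-\rho^4),\qquad pg_2\equiv(0,0,-p^2,0).$$
Multiplying by powers of $t$ and $p$, we get every form divisible by $\rho^3$ in the last coordinate and every form divisible by $p^2$ in the third. These account for $(i-2)+(\lfloor i/2\rfloor-1)$ more dimensions.

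Finally, $t^{i-1}g_1$, $t^{i-2}g_3$, $t^{i-2}g_2$ and $t^{i-2}sg_1$ are independent modulo everything found so far. To see this, look in turn at the coefficients of $t^{i-1}\rho$, $t^{i-2}\rho^2$, $t^{i-2}p$ and $t^{i-2}s^2$. The total is $\kappa_i$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{lower}.}
For $n=1$, use the unmarked and the marked vertex. Let $n\ge2$. We exhibit four groups of tests. Each group vanishes on the targets used for the earlier groups, so their ranks add.

\begin{enumerate}
\item Attach ears to an edge with both ends unmarked. By Lemma \ref{lem-unm}, these tests have rank at least $u_n$ on the unmarked targets.
\item Attach ears to an edge with exactly one marked end. These tests vanish on the unmarked targets. By Lemma \ref{lem-unm}, they have rank at least $u_n$ on the doubles.
\item Take the tests given by Lemma \ref{lem-test}. On row 1 they have rank at least $\beta_{n-1}-4$ for $n\ge4$, by Lemma \ref{lem-row1}. For $n=3$, the element $x$ gives rank $1$.
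\item Take the tests corresponding to $F_T\cJ\subseteq\cI$. They also vanish on row 1. By Lemma \ref{lem-rows}, they have rank at least $\kappa_{n-5}$ on rows 2--5.
\end{enumerate}

For $n=2,\dots,6$, the last three groups together give $1$, $1+1$, $2+2$, $3+5$ and $5+8+1$. These are the values of $v_n$. For $n\ge7$ they give
$$\Bigl\lfloor\frac{5n}2\Bigr\rfloor-10+\Bigl\lfloor\frac{(n+1)^2}4\Bigr\rfloor-4+3(n-5)+\Bigl\lfloor\frac{n-5}2\Bigr\rfloor-3=\Bigl\lfloor\frac{(n+1)^2}4\Bigr\rfloor+6n-35,$$
which is again $v_n$. \qed

\vskip0.3cm
\noindent{\bf Proof of Theorem \ref{main1}.}
By \eqref{hom}, the matrix in Proposition \ref{lower} has rank at most $\dim Z_n=c_n$. Together with Proposition \ref{upper}, this gives $c_n=u_n+v_n$. For $n\ge7$ the sum equals $\lfloor n^2/4\rfloor+9n-45$. The theorem follows from \eqref{euler}. \qed

\vskip0.3cm
Since that matrix has rank exactly $\dim Z_n$, we have also proved the following.

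\begin{lemma}\label{lem-span}
The functions $\varphi_\Delta$ of the standard targets span $Z_n$. The functionals $\lambda_K$ of the connected marked outerplanar graphs span $Z_n^*$.
\end{lemma}

\begin{corollary}\label{cor-gen}
The algebra of 4-invariants of signed graphs is generated by the state sums $W_\Delta$ of the standard targets, each restricted to a single order.
\end{corollary}

\begin{proof}
Consider a product of $r$ such restrictions, of positive orders. By \eqref{conv}, its Fourier transform vanishes on marked graphs with fewer than $r$ components. On those with exactly $r$ components, it is the symmetrized product of the functions $\varphi_\Delta$. By Lemma \ref{lem-span}, these products span all class functions on marked graphs with exactly $r$ components. So we can match any 4-invariant of order $n$ successively for $r=1,\dots,n$.
\end{proof}

\section{Second Main Theorem}

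Every outerplanar graph is the intersection graph of a chord diagram \cite{WP}, and any loop of a bouquet may be given a twist. So every signed outerplanar graph is a signed intersection graph.

\begin{theorem}\label{main2}
Modulo the four-term relation, every signed graph is a rational linear combination of signed outerplanar graphs. In particular, the signed intersection graphs span $\cL$.
\end{theorem}

\begin{proof}
Let $f$ be a 4-invariant of order $n$ that vanishes on all signed outerplanar graphs. We must show that $f=0$. Let $(K,\tau)$ be a marked outerplanar graph on $[n]$, not necessarily connected. Fourier inversion gives
$$\sum_{H\supseteq K}\widehat f(H,\tau)=2^{-n(n+1)/2}\sum_Gf(G)\sum_{H\supseteq K}\chi_{(H,\tau)}(G).$$
The inner sum is zero unless every edge of $G$ is an edge of $K$, and in that case $G$ is outerplanar. Hence
\begin{equation}\label{van}
\sum_{H\supseteq K}\widehat f(H,\tau)=0 .
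\end{equation}

Suppose that $\widehat f\neq0$. Choose $X$ with $\widehat f(X)\ne0$ and with as few components as possible. Let $V_1,\dots,V_r$ be their vertex sets. Restrict $\widehat f$ to the marked graphs whose components have these vertex sets. By Lemma \ref{lem-fourier}, the restriction is a non-zero element $\Phi$ of $Z_{|V_1|}\otimes\dots\otimes Z_{|V_r|}$.

Apply \eqref{van} to $K=K_1\sqcup\dots\sqcup K_r$, where $K_i$ is a connected marked outerplanar graph on $V_i$. The graphs $H$ with fewer than $r$ components contribute nothing. So $(\lambda_{K_1}\otimes\dots\otimes\lambda_{K_r})(\Phi)=0$ for every choice of the $K_i$. Lemma \ref{lem-span} gives $\Phi=0$, a contradiction.
\end{proof}

We can now return to the question of Yan and Jin. The existence statement below is known \cite{YJ2,DJY}. The uniqueness statements follow from Theorem \ref{main2}.

\begin{corollary}
Let $h$ be any invariant of bouquets with values in a vector space over $\Q$. There is at most one 4-invariant $f$ of signed graphs with $f(SI(B))=h(B)$ for all bouquets $B$. For $h(B)={}^{\partial}\varepsilon_B(z)$ there is exactly one, namely
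$$IP_G(z)=\sum_{A\subseteq V(G)}z^{\rank M[A]+\rank M[A^c]},$$
where $M[A]$ is the principal submatrix indexed by $A$ and ranks are taken over $\F$.
\end{corollary}

\begin{proof}
Uniqueness is Theorem \ref{main2}. The function $z^{\rank M}$ is unchanged by $G\mapsto\widetilde G$, so it satisfies \eqref{4T}. Its square under the product $*$ is $IP_G(z)$, which is therefore a 4-invariant. The Euler genus of a bouquet is the rank of the matrix of its signed intersection graph \cite{Mo}. Also $\varepsilon(B^A)=\varepsilon(A)+\varepsilon(A^c)$, where $A$ and $A^c$ are viewed as sub-bouquets \cite{GMT}. Hence $IP_{SI(B)}(z)={}^{\partial}\varepsilon_B(z)$.
\end{proof}

\section{Concluding remarks}

A 4-invariant of unsigned graphs becomes one of signed graphs if it is declared to be zero whenever some vertex is negative. So Theorem \ref{main2} contains the corresponding statement for orientable bouquets.

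Some restriction on the number of vertices of the ribbon graph is necessary. Lando and Zhukov \cite{LZ} defined the four-term relation for binary delta-matroids, which generalize ribbon graphs with any number of vertices. Exchanging two ends does not change the matroid formed by the smallest feasible sets. Every invariant of that matroid therefore satisfies the relation. For a connected ribbon graph with $k$ vertices, the matroid is graphic and has rank $k-1$. The Fano matroid then shows that the analogue of Theorem \ref{main2} is false for $k=4$. We do not know whether it holds for $k=2$ and $k=3$.

Our results concern the uniqueness of extensions, and they list all invariants that arise from extensions. They do not describe the invariants of bouquets that satisfy the four-term relation and depend only on the signed intersection graph, but have no extension. Can the number of these be determined as well?

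Finally, Lemma \ref{lem-fourier} and Section 3 work over every field of characteristic other than two, while Section 5 uses characteristic zero. It would be interesting to know whether Theorem \ref{main2} holds with integer coefficients.

\end{document}
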